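\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{introrem}[introthm]{Remark}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\fz}{\mathfrak z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fr}{\mathfrak r}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\bG}{\mathbf G}
\newcommand{\bN}{\mathbf N}
\newcommand{\bZ}{\mathbb Z}
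\newcommand{\tK}{\widetilde K}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Propagation of singularities on $p$-adic groups]{Propagation of singularities of $\fz$-finite distributions on $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive group over a non-Archimedean local field $F$, with Bernstein center $\fz$. For $F$ of characteristic zero, Aizenbud, Gourevitch and Sayag showed that $\fz$-finite distributions on $G$ have nilpotent wavefront sets. We remove the assumption on $F$ and strengthen the conclusion.
\begin{itemize}
\item The wavefront set is nilpotent in every characteristic, and this bound is attained.
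\item Singularities propagate along unipotent subgroups. In characteristic zero we determine, for every nilpotent covector, the exact group of propagation. For $\GL_n$ we do so in every characteristic.
\item In characteristic zero, a non-empty singular support has Hausdorff dimension at least the dimension of a minimal Levi subgroup, and this bound is attained.
\end{itemize}
These restrictions hold for all distributions of bounded depth.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $F$ is a non-Archimedean local field, $\bG$ is a connected reductive $F$-group, $G=\bG(F)$, and $\fz$ is the Bernstein center of $G$. A distribution $\xi$ on $G$ is \emph{$\fz$-finite} if $\fz\xi$ is finite-dimensional. Such a distribution has \emph{bounded depth}, meaning that only finitely many of its Bernstein components are non-zero.

We identify $T^*G$ with $G\times\fg^*$ by left translations, and write $\WF(\xi)$ for the wavefront set with the zero section removed. The \emph{nilpotent cone} $\cN\subset\fg^*$ is the union of the annihilators $\fq^\perp$ of the Lie algebras of the minimal parabolic subgroups $Q\subset G$. It is closed, and in characteristic zero it is the usual nilpotent cone. The stabilizer of $X\in\fg^*$ is denoted by $G_X$.

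Our starting point is \cite[Theorem A]{AGS}: if $F$ has characteristic zero and $\xi$ is $\fz$-finite, then $\WF(\xi)\subset G\times\cN$. We ask which subsets of $T^*G$ actually occur.

\subsection{Wavefront set in arbitrary characteristic}
Call a subset of $G\times(\cN\setminus0)$ \emph{saturated} if together with $(g,X)$ it contains $gG_X\times F^\times X$. Closures of such sets are taken in $G\times(\cN\setminus0)$.

\begin{introthm}[see \S\ref{sec:A}]\label{thm:A}
Let $F$ have any characteristic.
\begin{enumerate}[(i)]
\item If $\xi$ has bounded depth, then $\WF(\xi)\subset G\times\cN$.
\item The closure of any saturated set is the wavefront set of a $\fz$-finite distribution.
\end{enumerate}
\end{introthm}

Part (i) settles, for all groups, the problem discussed in \cite[Remark B]{AGS}.

\subsection{Propagation of singularities}
Although $G$ is totally disconnected, a singularity at one point forces singularities at distant points. For $X\in\cN\setminus0$ put
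\[
R_X:=\{u\in G\mid (g,X)\in\WF(\xi)\Rightarrow(gu,X)\in\WF(\xi)\text{ for all $g$ and all $\fz$-finite $\xi$}\}.
\]
By Theorem \ref{thm:A}(ii) there is no implication of this kind between non-proportional covectors. Our main result computes $R_X$.

For $\Sigma\subset\fg^*$, let $T_X(\Sigma)$ be the set of all limits $\lim(Y_j'-Y_j)$, where $Y_j,Y'_j\in\Sigma$ and $\lambda_j^{-1}Y_j\to X$ for some scalars with $|\lambda_j|\to\infty$. Thus $T_X(\cN)$ is the cone of limiting directions of secants through pairs of points of $\cN$ that tend to $X$ (Whitney's cone $C_5$). In characteristic zero, let $\fu_X$ be the Lie algebra of the unipotent radical of $\bG_X$, and put
\[
\fr_X:=\{Z\in\fu_X\mid\langle T_X(\cN),Z\rangle=0\}.
\]

\begin{introthm}[see \S\ref{sec:B}]\label{thm:B}
Let $F$ have characteristic zero, and let $X\in\cN\setminus0$.
\begin{enumerate}[(i)]
\item If $\xi$ has bounded depth and $(g,X)\in\WF(\xi)$, then $g\exp(\fr_X)\times\{X\}\subset\WF(\xi)$.
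\item This is optimal: $R_X=\exp(\fr_X)$.
\end{enumerate}
\end{introthm}

The space $\fr_X$ is never zero. It contains the differentials at $X$ of all homogeneous invariant polynomials of degree at least $2$, and it equals $\fu_X$ if the orbit of $X$ is open in $\cN$ (Remark \ref{rem:rX}). Theorem \ref{thm:local} gives a version of Theorem \ref{thm:B} for each individual representation.

In positive characteristic we use another method. Say that $\bG$ is \emph{standard} if the characteristic of $F$ is zero or very good for $\bG$, or if $\bG=\GL_n$. Let $\bN$ be the algebraic variety of nilpotent elements of $\fg^*$.

\begin{introthm}[see \S\ref{sec:C}]\label{thm:C}
Let $\bG$ be standard.
\begin{enumerate}[(i)]
\item Let $s:\bN\to\bG$ be an equivariant $F$-morphism with $s(0)=1$ and $s(Y)\in\bG_Y$ for all $Y$, for example a Springer isomorphism. If $\xi$ has bounded depth, then $\WF(\xi)$ is invariant under $(g,X)\mapsto(gs(X),X)$.
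\item For $\bG=\GL_n$, with $\fg^*$ identified with $\fg$ by the trace form, $R_X=1+XF[X]$.
\end{enumerate}
\end{introthm}

\subsection{Size of the singular set}
For small orbits the group $R_X$ can be one-dimensional. The singularities then have to spread in further directions, which depend on $\xi$. We normalize Hausdorff dimension so that $F$ has dimension one.

\begin{introthm}[see \S\ref{sec:D}]\label{thm:D}
Let $F$ have characteristic zero, and let $M$ be a minimal Levi subgroup of $G$. If $\xi$ has bounded depth and $(g,X)\in\WF(\xi)$, then the set
\[
\{u\in G_X\mid(gu,X)\in\WF(\xi)\}
\]
has positive $(\dim M)$-dimensional Hausdorff measure in every neighborhood of $1$. If $\cN\ne0$, then some $\fz$-finite distribution has as its singular support a submanifold of dimension $\dim M$.
\end{introthm}

\subsection{Applications}
Both corollaries are proved in \S\ref{subsec:cor}.

\begin{introcor}\label{cor:E}
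Let $\bG$ be standard. A distribution of bounded depth has no isolated singular points. If it is smooth outside a set that is compact modulo the center, then it is smooth.
\end{introcor}

\begin{introcor}\label{cor:F}
Let $\bG$ be standard and adjoint, and let $\cN_{\rm reg}\subset\cN$ be the set of regular elements. A subset of $G\times\cN_{\rm reg}$ equals $\WF(\xi)\cap(G\times\cN_{\rm reg})$ for some $\fz$-finite $\xi$ if and only if it is relatively closed and saturated. For $\operatorname{PGL}_2$ in characteristic different from $2$, this classifies all wavefront sets of $\fz$-finite distributions.
\end{introcor}

\begin{introrem}
One might hope that every closed conic subset of $G\times(\cN\setminus0)$ that is invariant under the groups $R_X$ and under the center is such a wavefront set. Theorem \ref{thm:D} disproves this. For $\GL_3$ and $X$ of rank one, the set $F^\times R_X\times F^\times X$ does not occur, because $\dim F^\times R_X=2<3$. We do not classify all wavefront sets over non-regular covectors. In positive characteristic we do not prove Theorem \ref{thm:D}, nor a formula for $R_X$ for general $\bG$ and $X$.
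\end{introrem}

\subsection{Related results}
The theorem of \cite{AGS} was applied in \cite{AGK,AGM} and recently in \cite{Ge}. We are not aware of an earlier propagation theorem or dimension bound for these distributions. For conjugation-invariant distributions much more is known: see \cite{H74,HC} for characters, and \cite{CT} for elements of $\fz$ of bounded depth. A restriction of another kind, valid for all $p$-adic distributions, is the weak integrability theorem of \cite{Aiz}.

Theorems \ref{thm:B} and \ref{thm:C} are non-Archimedean counterparts of the theorem of Duistermaat and H\"ormander \cite{DH} on propagation along bicharacteristics. The comparison between the wavefront set of a representation, those of its matrix coefficients, and its character expansion goes back to \cite{H81,Hef,Prz}. We reprove the part that we need.

Admissible balls come from \cite{H74} and \cite[\S5.2]{AGS}. The use of the Cartan decomposition in Lemma \ref{lem:parab} follows Howe. The orbit method for compact $p$-adic groups is due to Howe \cite{H77}, and we use it in the form given by Boyarchenko and Sabitova \cite{BS}. The limit measure in \S\ref{sec:D} is modelled on microlocal defect measures \cite{Ger}.

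\subsection{Idea of the proof}
A finitely generated representation is spanned by vectors each of which is fixed by a piece, of uniform size, of some parabolic subgroup. This gives Theorem \ref{thm:A}(i) in any chart, with no exponential map.

For Theorem \ref{thm:B}, let $K_n$ be a small compact open subgroup, and let $K$ be generated by $K_n$ and $\exp Z$. Consider the part of a representation that has large frequency in the direction of $X$. Singularities propagate along $\exp Z$ if $K$ and $K_n$ span the same algebra of operators on this part. This happens when no two of its $K$-types differ by a non-trivial character of $K/K_n$. The orbit method turns such a pair of $K$-types into a secant of $\cN$ that is not orthogonal to $Z$. Conversely, from a sequence of such secants we build a lacunary series of matrix coefficients that is singular at $1$ and vanishes near $\exp Z$. Conjugation passes from small $Z$ to all $Z$.

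\subsection{Structure of the paper}
In \S\ref{sec:prel} we express the wavefront set through idempotents of the Hecke algebra. Theorems \ref{thm:A}--\ref{thm:D} are proved in \S\S\ref{sec:A}--\ref{sec:D}, in that order.

\section{Preliminaries}\label{sec:prel}

\subsection{Conventions}
\begin{itemize}
\item $O\subset F$ is the ring of integers, $\varpi$ is a uniformizer, $q=|\varpi|^{-1}=\#(O/\varpi O)$, and $p$ is the residual characteristic. The additive character $\psi$ is trivial on $O$ but not on $\varpi^{-1}O$. A scalar $\lambda$ is \emph{large} if $|\lambda|$ is large.
\item The coadjoint action is written $hY$. For a closed subgroup $L\subset\fg$ we put $L^\perp=\{Y\in\fg^*\mid\psi(\langle Y,L\rangle)=1\}$.
\item $\cH$ is the convolution algebra of locally constant compactly supported measures on $G$, and $\cH(K)$ consists of those supported in $K$. In products, $g$ stands for the Dirac measure at $g$. Using a Haar measure, we regard distributions as functionals on $\cH$.
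\item $P=MU$ is a fixed minimal parabolic subgroup, and $\pi_0:=C^\infty(P\backslash G)$.
\end{itemize}
Left translation by $h$ acts on $G\times\fg^*$ by $(g,X)\mapsto(hg,X)$, and conjugation acts by $(g,X)\mapsto(hgh^{-1},hX)$.

\subsection{Bernstein center}
By \cite{BD}, $\cH$ is the direct sum of two-sided ideals $\cH_{\mathfrak s}$ indexed by the Bernstein components, and the projections onto them belong to $\fz$. Bounded depth means that $\xi$ vanishes on almost all $\cH_{\mathfrak s}$. The non-zero components of $\xi$ are linearly independent elements of $\fz\xi$, so $\fz$-finite distributions have bounded depth.

\begin{defn}
Let $(\pi,V)$ be a smooth representation of finite length. A distribution $\xi$ is a \emph{generalized matrix coefficient} of $\pi$ if $\xi(\phi)=0$ whenever $\pi(\phi)=0$. It is \emph{dominated by $\pi$} if $\xi(g\phi)=0$ whenever $g\in G$, $K$ is a compact open subgroup, $\phi\in\cH(K)$ and $\pi(\phi)=0$.
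\end{defn}

Both classes are stable under left and right translations, and the first is contained in the second. Generalized matrix coefficients are $\fz$-finite, since an ideal of finite codimension in $\fz$ kills $\pi$.

\begin{lem}\label{lem:dom}
Every distribution of bounded depth is dominated by a representation of finite length.
\end{lem}
\begin{proof}
For each $\mathfrak s$ with $\xi(\cH_{\mathfrak s})\neq0$, induce one cuspidal datum of $\mathfrak s$ to $G$. Let $\pi$ be the sum of these representations. By Mackey's formula, an unramified twist of a datum does not change the restriction of the induced representation to a compact open subgroup $K$. So if $\phi\in\cH(K)$ kills $\pi$, it kills every irreducible representation in these components. Irreducible representations separate the elements of $\cH$. Hence the corresponding components of $\phi$ vanish, and $\xi(g\phi)=0$.
\end{proof}

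\subsection{Admissible balls}
Fix an analytic chart $\kappa$ from a neighborhood of $0\in\fg$ to $G$, with $\kappa(0)=1$ and $d_0\kappa=\mathrm{id}$. In characteristic zero take $\kappa=\exp$. Fix an $O$-lattice $\cL\subset\fg$, and give $\fg$ and $\fg^*$ the sup norms with unit balls $\cL$ and $\cL^\perp$. Put $\cL_n=\varpi^n\cL$ and $K_n=\kappa(\cL_n)$ for $n\ge1$. After replacing $\cL$ by a small multiple, we may assume the following.
\begin{enumerate}[(K1)]
\item The group law is given on $\cL$ by power series with coefficients in $O$ (by the Campbell--Hausdorff series in characteristic zero).
\item For every minimal parabolic subgroup $Q$ and every $x\in\fq\cap\cL_1$, there is $x'$ with $\kappa(x')\in Q$ and $|x'-x|\le|x|^2$.
\end{enumerate}
Condition (K2) can be met uniformly in $Q$ because $G/P$ is compact. By (K1), $\kappa^{-1}(\kappa(x)\kappa(y))$ differs from $x+y$ by at most $|x||y|$. Also, the $K_n$ are normal subgroups of $K_1$, we have $\kappa(x+\cL_n)=\kappa(x)K_n$ for $x\in\cL_1$, the map $\kappa$ preserves Haar measure, and $K_1$ acts on $\fg^*$ by isometries (see \cite[Part II, Ch.~IV]{Ser}).

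For a compact open set $S\subset\fg^*$, let $\nu_S$ be the measure on $\fg$ with $\int\psi(\langle Y,x\rangle)\,d\nu_S(x)=1_S(Y)$. If $S+\cL_n^\perp=S$ with $n\ge1$, then $\nu_S$ is supported in $\cL_n$, and we put
\[
e_S:=\kappa_*\nu_S\in\cH(K_n).
\]
A ball $S=Y+\cL_n^\perp$, of radius $q^n$, is \emph{admissible} if $n\ge1$ and $|Y|\le q^{2n}$. In that case $\eta_S(\kappa(x)):=\psi(\langle Y,x\rangle)$ is a character of $K_n$, and $e_S$ acts as the projector onto its eigenspace. Two such characters agree on the smaller of the two groups exactly when the balls meet. An \emph{admissible set} is a finite union of admissible balls. For admissible sets we therefore have
\begin{equation}\label{eq:mult}
e_Se_{S'}=e_{S\cap S'}.
\end{equation}
In particular, if $S'\subset S$ are admissible and $e_{S'}\in\cH(K_n)$, then
\begin{equation}\label{eq:mono}
\xi(he_S)=0\text{ for all }h\in gK_n\quad\Longrightarrow\quad\xi(he_{S'})=0\text{ for all }h\in gK_n.
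\end{equation}
If $\Omega\subset\fg^*$ is compact and open, then $\lambda\Omega$ is admissible for large $\lambda$, and the support of $e_{\lambda\Omega}$ shrinks to $1$.

\begin{lem}\label{lem:lin}
Let $\theta_t$ be an analytic family of local diffeomorphisms of $(\fg,0)$, with differentials $A_t$ at $0$. Let $\Omega$ be compact and open. For large $\lambda$, uniformly for $t$ in a compact set, we have $(\theta_t)_*\nu_{\lambda\Omega}=\nu_{\lambda(A_t^*)^{-1}\Omega}$.
\end{lem}
\begin{proof}
There are $c_1,c_2>0$ such that $\nu_{\lambda\Omega}$ is supported in the ball of radius $c_1/|\lambda|$ and is invariant under translations of size at most $c_2/|\lambda|$. For large $\lambda$, the map $A_t^{-1}\theta_t$ is an isometry of this ball that moves points by $O(|\lambda|^{-2})$. It thus preserves both Haar measure and the density of $\nu_{\lambda\Omega}$. For the linear map $A_t$ the formula is clear.
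\end{proof}

Consequently $e_{\lambda\Omega}$ is independent of $\kappa$ for large $\lambda$. Also, for large $\lambda$ and all $g$ in a given compact set,
\begin{equation}\label{eq:conj}
g\,e_{\lambda\Omega}\,g^{-1}=e_{\lambda g\Omega}.
\end{equation}
When $\kappa=\exp$, we have $ke_Sk^{-1}=e_{kS}$ for all $k\in K_1$ and all $S$.

\subsection{Wavefront set}
We use the definition of \cite{Hef}, as in \cite[\S5.1]{AGS}. Let $\zeta$ be the pullback of $\xi$ under $x\mapsto g\kappa(x)$, and let $X\neq0$. Then $(g,X)\notin\WF(\xi)$ if, for some $n$ and some compact open $\Omega\ni X$, the Fourier transform of $1_{\cL_n}\zeta$ vanishes on $\lambda\Omega$ for all large $\lambda$.

\begin{lem}\label{lem:WF}
We have $(g,X)\notin\WF(\xi)$ if and only if there are $n$ and a compact open $\Omega\ni X$ such that $\xi(he_{\lambda\Omega})=0$ for all $h\in gK_n$ and all large $\lambda$.
\end{lem}
\begin{proof}
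By Fourier inversion, the condition in the definition says that $\zeta$ kills all translates of $\nu_{\lambda\Omega}$ by elements $z\in\cL_n$, for large $\lambda$. Both conditions persist when $n$ increases. Apply Lemma \ref{lem:lin} to $\theta_z(x)=\kappa^{-1}(\kappa(z)^{-1}\kappa(z+x))$. If $n$ is large, then $A_z^*$ preserves $\Omega$ for all $z\in\cL_n$. So $\kappa$ carries the translate of $\nu_{\lambda\Omega}$ by $z$ to $\kappa(z)e_{\lambda\Omega}$.
\end{proof}

By \eqref{eq:mono}, the set $\Omega$ in this criterion may be shrunk. The criterion shows that $\WF(\xi)$ is independent of the chart in every characteristic. Covering the unit sphere by finitely many sets $\Omega$ shows that the singular support of $\xi$ is the projection of $\WF(\xi)$ to $G$.

Let $\WF(\pi)$ be the set of $X\neq0$ such that, for each compact open $\Omega\ni X$, there are arbitrarily large $\lambda$ with $\pi(e_{\lambda\Omega})\neq0$. By Lemma \ref{lem:WF},
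\begin{equation}\label{eq:upper}
\WF(\xi)\subset G\times\WF(\pi)\quad\text{if $\xi$ is dominated by $\pi$.}
\end{equation}

\section{The nilpotent cone and proof of Theorem \ref{thm:A}}\label{sec:A}

\subsection{Vectors and distributions attached to parabolic subgroups}

\begin{lem}\label{lem:parab}
Let $(\pi,V)$ be finitely generated.
\begin{enumerate}[(i)]
\item There is $r$ such that $V$ is spanned by vectors each of which is fixed by $K_r\cap Q$ for some minimal parabolic subgroup $Q$.
\item Let $w$ be fixed by $K_r\cap Q$, and let $S$ be an admissible ball of radius at least $q^r$. If $\pi(e_S)w\ne0$, then $S$ meets $\fq^\perp$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $J$ be a compact open subgroup such that $V^J$ generates $V$. The Cartan decomposition gives $G=CA^+C$ with $C$ compact. Here $A^+$ consists of the elements $a$ of the split center of $M$ with $|\alpha(a)|\ge1$ for all roots $\alpha$ in $U$. The group $J'=\bigcap_{c\in C}cJc^{-1}$ is open. Choose an open subgroup of $J'$ with an Iwahori factorization. Its intersection $J_P$ with $P$ satisfies $a^{-1}J_Pa\subset J'$ for all $a\in A^+$.

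For $h=cac'$, the space $\pi(h)V^J$ is then fixed by $cJ_Pc^{-1}$. This group contains $K_r\cap cPc^{-1}$, for some $r$ independent of $c\in C$.

(ii) Write $S=Y+\cL_m^\perp$. The character $\eta_S$ must be trivial on $K_m\cap Q$. By (K2) and the bound $|Y|\le q^{2m}$, we get $Y\in(\fq\cap\cL_m)^\perp=\fq^\perp+\cL_m^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(i)]
If a ball $\Omega$ misses $\cN$, then $\pi(e_{\lambda\Omega})=0$ for large $\lambda$, by Lemma \ref{lem:parab}. Thus $\WF(\pi)\subset\cN$ for every $\pi$ of finite length. Now apply Lemma \ref{lem:dom} and \eqref{eq:upper}.
\end{proof}

\begin{lem}\label{lem:deltaP}
Let $f$ be a matrix coefficient of a finite length representation $\sigma$ of $M$, viewed as a function on $P$. Put $\xi_f(\phi\,dg)=\int_P\phi(b)f(b)\,db$, with $db$ a left Haar measure. Then $\xi_f$ is a generalized matrix coefficient of the unnormalized induction $\pi=\operatorname{Ind}_P^G\sigma$. If $f(1)\ne0$ and $\Omega$ is a ball that meets $\fp^\perp$, then $\xi_f(e_{\lambda\Omega})\ne0$ for all large $\lambda$.
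\end{lem}
\begin{proof}
Given $\phi$ and a vector $v$ of $\sigma$, choose $n$ such that $\phi$ is right $K_n$-invariant and $P\cap K_n$ fixes $v$. Define a vector $\Phi$ of $\pi$, supported on $PK_n$, by $\Phi(bk)=\sigma(b)v$. Then $(\pi(\phi\,dg)\Phi)(1)$ is a positive multiple of $\int_P\phi(b)\sigma(b)v\,db$. This proves the first claim.

If $\kappa(x)\in P$ lies in the support of $e_{\lambda\Omega}$, then $x$ is within $O(|\lambda|^{-2})$ of $\fp$. For large $\lambda$ we get $\eta_{\lambda\Omega}(\kappa(x))=1$ and $f(\kappa(x))=f(1)$. This proves the second claim.
\end{proof}

Taking $f=1$ and using \eqref{eq:conj}, we obtain
\begin{equation}\label{eq:pi0}
\pi_0(e_{\lambda\Omega})\neq0\text{ for all large $\lambda$, if $\Omega$ is compact, open and meets $\cN$.}
\end{equation}
In particular $\WF(\pi_0)=\cN\setminus0$.

\subsection{Lacunary series of matrix coefficients}
Let $(\pi,V)$ have finite length, and let $\widetilde V$ be its smooth dual.

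\begin{lem}\label{lem:series}
Let $S_j\ni Y_j$ be admissible balls of radii $r_j<|Y_j|$, with $|Y_j|$ strictly increasing and $r_j/|Y_j|\to0$. Let $f_j$ be a finite sum of functions $h\mapsto\langle\pi(h)v,w\rangle$ with $v\in\pi(e_{S_j})V$ and $w\in\widetilde V$. Then $\xi=\sum f_j$ is a generalized matrix coefficient of $\pi$. Moreover, $(g,X)\in\WF(\xi)$ if and only if, along a subsequence, there are $h_j\to g$ with $f_j(h_j)\ne0$ and scalars $\lambda_j$ with $\lambda_j^{-1}Y_j\to X$.
\end{lem}
\begin{proof}
Any $\phi\in\cH$ satisfies $\phi=\phi\,e_{\cL_n^\perp}$ for some $n$. By \eqref{eq:mult}, only finitely many $f_j$ pair non-trivially with $\phi$. So $\xi$ is defined, and it kills the kernel of $\pi$.

Let $\Omega\not\ni0$ be a ball around $X$. The ball $\lambda\Omega$ lies in a sphere, so it meets at most one $S_j$. If it meets $S_j$ and $\lambda$ is large, then it contains $S_j$. Hence, for large $\lambda$, the value $\xi(he_{\lambda\Omega})$ is $f_j(h)$ if $\lambda^{-1}Y_j\in\Omega$, and is zero if there is no such $j$. Now apply Lemma \ref{lem:WF}.
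\end{proof}

Theorem \ref{thm:A}(ii) is the case $\pi=\pi_0$ of the next statement.

\begin{prop}\label{prop:real}
The closure of any saturated set $\Gamma\subset G\times\WF(\pi)$ is the wavefront set of a generalized matrix coefficient of $\pi$.
\end{prop}
\begin{proof}
We may assume $\Gamma\ne\emptyset$. Choose a sequence $(g_j,X_j)$ in $\Gamma\cap\{|X|=1\}$, every tail of which is dense in that set. Let $C_j$ be an increasing exhaustion of $G$ by compact open sets. On the compact set $C_j':=C_j\setminus g_jG_{X_j}K_j$ we have $g_j^{-1}hX_j\neq X_j$. So there is a ball $\Omega_j\ni X_j$, of radius at most $q^{-j}$, with $g_j^{-1}h\Omega_j\cap\Omega_j=\emptyset$ for all $h\in C'_j$.

Choose large $\lambda_j$, with $|\lambda_j|$ strictly increasing, such that $e_j:=e_{\lambda_j\Omega_j}$ acts non-trivially on $V$. By \eqref{eq:mult} and \eqref{eq:conj} we can also arrange that $e_jg_j^{-1}he_j=0$ for all $h\in C_j'$. Take $v_j\in\pi(e_j)V$ and $w_j\in\widetilde V$ with $\langle v_j,w_j\rangle=1$, and put
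\[
f_j(h)=\langle\pi(e_jg_j^{-1}h)v_j,w_j\rangle.
\]
Then $f_j(g_j)=1$, and within $C_j$ the function $f_j$ is supported in $g_jG_{X_j}K_j$. Lemma \ref{lem:series} gives $\WF(\sum f_j)=\overline\Gamma$.
\end{proof}

\begin{cor}\label{cor:RX}
We have $R_X\subset G_X$. Moreover, $R_X$ lies in the unipotent radical of every minimal parabolic subgroup $Q$ with $X\in\fq^\perp$.
\end{cor}
\begin{proof}
For the first claim take $\Gamma=G_X\times F^\times X$. For the second we may assume $Q=P$. Let $u\notin U$. By Lemma \ref{lem:deltaP}, it suffices to find $f$ with $f(1)\neq0$ such that $\xi_f$ vanishes near $u$. If $u\notin P$, take $f=1$. If $u\in P\setminus U$, some irreducible representation $\sigma$ of $M$ has a matrix coefficient $f_0$ with $f_0(u)\ne f_0(1)$. Take $f=f_0-f_0(u)$, which is a matrix coefficient of $\sigma\oplus1$.
\end{proof}

\section{Exact propagation and proof of Theorem \ref{thm:B}}\label{sec:B}

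Here $F$ has characteristic zero.

\subsection{Preliminaries on the orbit method}
Call a compact open $\bZ_p$-submodule $L\subset\fg$ \emph{small} if $p^{-1}L\subset\cL_1$ and $[L,L]\subset p^4L$. The term of degree $k$ in the Campbell--Hausdorff series is a $p^{1-k}\bZ_p$-combination of Lie monomials. Hence $K=\exp L$ and $\tK=\exp(p^{-1}L)$ are groups, and $\tK$ normalizes $K$. The larger group lets us treat all $p$, including $p=2$, at once.

\begin{thm}[\cite{H77,BS}]\label{thm:orbit}
If $L$ is small, then $\exp_*$ is an isomorphism between the convolution algebras of $\tK$-invariant locally constant measures on $L$ and on $K$.
\end{thm}
\begin{proof}
Apply \cite[Lemma 2.3]{BS} to $p^{-1}\log(e^{px}e^{py})$. It gives Lie series $\alpha,\beta$, whose terms of degree $k$ are $p^{1-2k}\bZ_p$-combinations of Lie monomials, such that
\[
\log(e^xe^y)=e^{\ad\alpha(x,y)}x+e^{\ad\beta(x,y)}y.
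\]
On $L\times L$, the maps $p\alpha$ and $p\beta$ are convergent integral power series with values in $L$. So $(x,y)\mapsto(e^{\ad\alpha}x,e^{\ad\beta}y)$ is the identity plus $p$ times an integral power series. It is therefore an isometry of $L\times L$. It preserves the product of any two $\tK$-invariant locally constant measures, and it transforms one convolution into the other.
\end{proof}

Call the sets $o=\tK Y+L^\perp$ \emph{$L$-orbits}. By the theorem, the $e_o$ are the primitive idempotents of the algebra of $\tK$-invariant elements of $\cH(K)$. Thus every irreducible representation $\tau$ of $K$ has a unique $L$-orbit $o(\tau)$ with $\tau(e_{o(\tau)})=1$. The map $\tau\mapsto o(\tau)$ is onto, and its fibers are the $\tK$-conjugacy classes.

\subsection{Preliminaries on the character expansion}
We recall the following facts from \cite{Rao,HC}. The cone $\cN$ consists of finitely many $G$-orbits. Each orbit $\cO$ is stable under multiplication by non-zero squares, and its boundary consists of orbits of smaller dimension. Its invariant measure $\mu_\cO$ is a positive Radon measure on $\fg^*$, with $\mu_\cO(t^2B)=|t|^{\dim\cO}\mu_\cO(B)$.

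Let $(\pi,V)$ have finite length. The local character expansion provides a measure $\mu=\sum c_\cO\mu_\cO$ and an integer $r_0$ such that
\begin{equation}\label{eq:trace}
\tr\pi(e_S)=\mu(S)\quad\text{for all compact $S$ with }S+\cL_{r_0}^\perp=S.
\end{equation}
We take $r_0$ so large that $\cL_n$ is small for $n\ge r_0$. Let $\Sigma=\Sigma(\pi)$ be the closure of the union of the orbits with $c_\cO\ne0$.

\begin{lem}\label{lem:types}
Let $L\subset\cL_{r_0}$ be small, let $\tau$ be an irreducible representation of $\exp L$, and let $Y\in o(\tau)$. Then $\mu(Y+L^\perp)\ge0$, with strict inequality if and only if $\tau$ occurs in $\pi$. In that case $Y\in\Sigma+L^\perp$.
\end{lem}
\begin{proof}
Since $\mu$ is invariant, $\mu(Y+L^\perp)$ is a positive multiple of $\mu(o(\tau))$, which is the rank of $\pi(e_{o(\tau)})$. The $\tK$-conjugates of $\tau$ all have the same multiplicity in $\pi$.
\end{proof}

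\begin{lem}\label{lem:poly}
If a compact open set $B$ meets $\Sigma$, then $\mu(t^2B)$ is a non-zero polynomial in $|t|$ of degree at most $\dim G$. Moreover, $\WF(\pi)=F^\times\Sigma\setminus0$ and $\Sigma(\pi_0)=\cN$.
\end{lem}
\begin{proof}
Consider only the orbits with $c_\cO\neq0$. If $\cO$ is maximal among them for the closure order, then some ball $\Omega$ meets $\cO$ and none of the others. For large $t$ we have $c_\cO\mu_\cO(t^2\Omega)=\tr\pi(e_{t^2\Omega})\ge0$, so $c_\cO>0$. Among the orbits that meet the open set $B$, those of largest dimension are maximal. Hence the leading coefficient of the polynomial is positive.

The set $F^\times\Sigma$ is closed, since the squares have finite index in $F^\times$. The remaining claims now follow from \eqref{eq:trace} and \eqref{eq:pi0}.
\end{proof}

\subsection{Propagation for a fixed representation}

\begin{thm}\label{thm:local}
Let $\pi$ have finite length. There is $r$ such that the following holds for all $X\in\WF(\pi)$ and $Z\in\cL_r$.
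\begin{enumerate}[(i)]
\item If $Z$ annihilates $T_X(\Sigma(\pi))$, then for every $\xi$ dominated by $\pi$ and every $g\in G$,
\[
(g,X)\in\WF(\xi)\iff(g\exp Z,X)\in\WF(\xi).
\]
\item Otherwise, some generalized matrix coefficient $\xi$ of $\pi$ has $(1,X)\in\WF(\xi)$ and is smooth near $\exp Z$.
\end{enumerate}
\end{thm}

Put $D=\dim G$, and define $r$ by $\cL_r=p^{4D}\cL_{r_0}$. In both parts we will choose $n\ge r$ and use
\[
L=\cL_n+\bZ_pZ,\qquad K=\exp L.
\]
We have $[L,L]\subset[\cL_r,\cL_n]\subset p^4\cL_n$. So $L$ is small, $\exp$ induces a group isomorphism $L/\cL_n\to K/K_n$, and $\tK$ acts trivially on this quotient. The characters of $K/K_n$ are therefore $\chi_\delta(\exp x)=\psi(\langle\delta,x\rangle)$, for $\delta\in\cL_n^\perp/L^\perp$. If $o$ is an $L$-orbit, then so is $o+\delta$, and $e_o$ is the product of the measure $e_{o+\delta}$ by the function $\chi_\delta$. Hence
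\begin{equation}\label{eq:twist}
o(\tau\otimes\chi_\delta)=o(\tau)+\delta.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:local}(i)]
By Lemma \ref{lem:poly}, there are $\lambda_j$ with $|\lambda_j|\to\infty$ and $Y_j:=\lambda_jX\in\Sigma$. Taking $Y_j'=\exp(x/\lambda_j)Y_j$ shows that $\ad^*(x)X\in T_X(\Sigma)$ for all $x\in\fg$. Therefore $Z\in\fg_X$.

Suppose that $(g,X)\notin\WF(\xi)$. Take $n\ge r$ and $\Omega_0\ni X$ as in Lemma \ref{lem:WF}. Since $\tK=\exp(p^{-1}\cL_n)\exp(p^{-1}\bZ_pZ)$, we can increase $n$ so that $\tK X\subset\Omega_0$. For a small enough ball $B\ni X$, the set $\Omega:=\tK B$ lies in $\Omega_0$. By \eqref{eq:mono},
\begin{equation}\label{eq:van}
\xi(gke_{\lambda\Omega})=0\quad\text{for all $k\in K_n$ and all large $\lambda$.}
\end{equation}

\emph{Step 1. We can choose $B$ so that, for all large $\lambda$, there are no $Y\in\lambda\Omega$ and $\delta\in\cL_n^\perp\setminus L^\perp$ with both $Y$ and $Y+\delta$ in $\Sigma+L^\perp$.}

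Otherwise such pairs exist for balls $B_j$ shrinking to $X$ and scalars with $|\lambda_j|\to\infty$. Acting by $\tK$, we may assume that $Y\in\lambda_jB_j$. Moving $Y$ and $Y+\delta$ by elements of $L^\perp$, we obtain $Y_j,Y_j'\in\Sigma$ with $\lambda_j^{-1}Y_j\to X$ and $Y'_j-Y_j\in\cL_n^\perp\setminus L^\perp$. The latter set is compact, so it contains an element of $T_X(\Sigma)$. That element kills $Z$, and hence lies in $L^\perp$. This is a contradiction.

\emph{Step 2. Let $\lambda$ be large, $e=e_{\lambda\Omega}$ and $W=\pi(e)V$. Then $K$ and $K_n$ span the same subalgebra of $\End(W)$.}

The set $\lambda\Omega$ is a union of $L$-orbits, so $W$ is a finite-dimensional representation of $K$. By Lemma \ref{lem:types}, its constituents $\tau$ satisfy $o(\tau)\subset\lambda\Omega\cap(\Sigma+L^\perp)$. By Step 1 and \eqref{eq:twist}, $\operatorname{Hom}_K(W,W\otimes\chi)=0$ for every non-trivial character $\chi$ of $K/K_n$. So the finite abelian group $K/K_n$ acts trivially by conjugation on $\End_{K_n}(W)$. Thus $\End_{K_n}(W)=\End_K(W)$, and the double commutant theorem applies.

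\emph{Step 3. Conclusion.}

Let $k\in K$. By Step 2 there is a linear combination $\phi$ of elements of $K_n$ with $\pi((k-\phi)e)=0$. Domination and \eqref{eq:van} give $\xi(gke)=\xi(g\phi e)=0$. Since $gK$ is a neighborhood of $g\exp Z$, we get $(g\exp Z,X)\notin\WF(\xi)$. For the converse, replace $Z$ by $-Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}(ii)]
Put $u=\exp Z$. The operator $\Ad^*(u)-1$ is an invertible operator times $\ad^*(Z)$. So if $Z\notin\fg_X$, then $u\notin G_X$, and we apply Proposition \ref{prop:real} to $G_X\times F^\times X$. Assume from now on that $Z\in\fg_X$.

\emph{Step 1. Choice of a secant.}

Take $\delta=\lim(Y_j'-Y_j)\in T_X(\Sigma)$ with $\langle\delta,Z\rangle\ne0$. We are free to multiply $\delta,Y_j,Y'_j$ by a common non-zero square. Squares generate $F$ additively, so we may assume that $\psi(\langle\delta,Z\rangle)\neq1$. This persists under multiplication by $p^{-2i}$ with $i\ge0$.

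By Lemma \ref{lem:poly}, for each $j$ the product
\[
\mu\big(t^2(Y_j+\cL_{r_0}^\perp)\big)\,\mu\big(t^2(Y'_j+\cL_{r_0}^\perp)\big)
\]
is non-zero for some $t=p^{-i}$ with $0\le i\le2D$. Pass to a subsequence on which $t$ is constant, and multiply our data by $t^2$. We have $t^2\cL_{r_0}^\perp\subset\cL_r^\perp$, and $\mu$ is non-negative on cosets of $\cL_{r_0}^\perp$ by Lemma \ref{lem:types}. So now $\mu(Y_j+\cL_r^\perp)>0$ and $\mu(Y'_j+\cL_r^\perp)>0$.

Choose $n\ge r$ with $\delta\in\cL_n^\perp$. Since $L^\perp\supset\cL_r^\perp$, for large $j$ we have
\begin{equation}\label{eq:both}
\mu(Y_j+L^\perp)>0,\qquad\mu(Y_j+\delta+L^\perp)>0.
\end{equation}

\emph{Step 2. Choice of $K$-types.}

Let $S_j$ be the smallest admissible ball containing $Y_j$. Its radius is comparable to $|Y_j|^{1/2}$, so $e_{S_j}\in\cH(K_n)$ for large $j$. Choose $\tau_j$ with $Y_j\in o(\tau_j)$. The set $\tK S_j$ is a union of $L$-orbits containing $o(\tau_j)$, and it is also a disjoint union of balls $kS_j$. So $\tau_j(e_{kS_j})\ne0$ for some $k\in\tK$. After replacing $\tau_j$ by a conjugate, there is a non-zero vector $v_j$ fixed by $\tau_j(e_{S_j})$. As $\chi_\delta$ is trivial on $K_n$, this vector is also fixed by $(\tau_j\otimes\chi_\delta)(e_{S_j})$.

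By \eqref{eq:twist}, \eqref{eq:both} and Lemma \ref{lem:types}, both $\tau_j$ and $\tau_j\otimes\chi_\delta$ occur in $\pi$.

\emph{Step 3. Construction of $\xi$.}

Choose a functional $\ell_j$ on $\tau_j$ with $\ell_j(v_j)=1$. Embedding $\tau_j$ and $\tau_j\otimes\chi_\delta$ in $V$, we obtain a sum $f_j$ of two matrix coefficients of $\pi$, with vectors in $\pi(e_{S_j})V$, such that
\[
f_j(k)=(\chi_\delta(k)-\chi_\delta(u))\,\ell_j(\tau_j(k)v_j)\qquad(k\in K).
\]
Then $f_j(1)\ne0$, and $f_j$ vanishes on $uK_n$. Sum over a subsequence to which Lemma \ref{lem:series} applies. The sum vanishes on $uK_n$ and has $(1,X)$ in its wavefront set.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
The Jacobson--Morozov theorem gives a cocharacter $\gamma$ over $F$ that satisfies $\gamma(t)X=t^2X$. The space $\fu_X$ is the sum of its positive weight spaces in $\fg_X$. The elements $\gamma(t)$ preserve $T_X(\cN)$, and hence $\fr_X$.

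(i) Let $\xi$ be dominated by $\pi$, let $(g,X)\in\WF(\xi)$, and let $Z\in\fr_X$. Then $X\in\WF(\pi)$ by \eqref{eq:upper}. Choose $h=\gamma(t)$ with $\Ad(h)Z\in\cL_r$. The conjugate of $\xi$ by $h$ is still dominated by $\pi$, and its wavefront set contains $(hgh^{-1},X)$. Since $T_X(\Sigma(\pi))\subset T_X(\cN)$, Theorem \ref{thm:local}(i) shows that this wavefront set also contains $(hg\exp(Z)h^{-1},X)$. Conjugating back gives the claim.

(ii) By (i), $\exp(\fr_X)\subset R_X$. The set $R_X$ is stable under conjugation by $G_X$ and by $\gamma(t)$. By Corollary \ref{cor:RX}, the Zariski closure of the group it generates is a unipotent subgroup of $\bG_X$. In characteristic zero this subgroup is connected, and the $F$-points of $\bG_X^\circ$ are Zariski dense. So the subgroup is normal in $\bG_X^\circ$, and lies in the unipotent radical.

Thus every element of $R_X$ is $\exp Z$ with $Z\in\fu_X$. Conjugating by $\gamma(t)$, we may take $Z$ as small as we like. Since $\Sigma(\pi_0)=\cN$, Theorem \ref{thm:local}(ii) for $\pi_0$ gives $Z\in\fr_X$. \qed

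\begin{rem}\label{rem:rX}
Let $f$ be a homogeneous invariant polynomial on $\fg^*$ of degree $k\ge2$. It vanishes on $\cN$, so $d_Xf\in\fg_X$ annihilates $T_X(\cN)$. The $\gamma$-weight of $d_Xf$ is $2k-2>0$. Thus $d_Xf\in\fr_X$, and a non-degenerate invariant quadratic form shows that $\fr_X\ne0$.

If the orbit of $X$ is open in $\cN$, then $T_X(\cN)$ is the tangent space of this orbit. Its annihilator is $\fg_X$, so $\fr_X=\fu_X$.
\end{rem}

\section{Equivariant morphisms and proof of Theorem \ref{thm:C}}\label{sec:C}

Let $\bG$ be standard. We use the following facts (see \cite[\S\S2, 6--8]{Jan} and \cite{MT}). The variety $\bN$ is a normal complete intersection. The regular orbit is open in it, has a separable orbit map and commutative stabilizers, and has complement of codimension at least two. There is a Springer isomorphism over $F$, that is, an equivariant isomorphism from $\bN$ to the unipotent variety.

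\subsection{A quadratic estimate}

\begin{lem}\label{lem:quad}
Let $s$ be as in Theorem \ref{thm:C}. There is $c>0$ such that, for $y,y'\in\cN$ near $0$, the element $x=\kappa^{-1}(s(y')^{-1}s(y))$ satisfies
\[
|x|\le c|y-y'|,\qquad|\langle y',x\rangle|\le c|y-y'|^2.
\]
\end{lem}
\begin{proof}
Consider the K\"ahler form $\omega=\langle Y,s^{-1}ds\rangle$ on $\bN$. Its value on a tangent vector $\ad^*(z)Y$ is $\langle Y,\Ad(s(Y))^{-1}z-z\rangle=0$. So $\omega$ vanishes on the regular orbit. The conormal sequence shows that $\Omega^1_{\bN}$ has projective dimension at most one, so its associated points have codimension at most one. Since $\bN$ is smooth in codimension one, $\Omega^1_\bN$ is torsion-free. Hence $\omega=0$.

Embed $\bG$ in a matrix group, extend $s$ to a matrix-valued polynomial on $\fg^*$, and let $\mathrm{pr}$ be a linear projection from matrices onto $\fg$. The vanishing of $\omega$ means that near $0$
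\[
\langle Y,\mathrm{pr}(s^{-1}ds)\rangle=\sum_i(a_i\,df_i+f_i\omega_i),
\]
where the polynomials $f_i$ vanish on $\bN$, and $a_i,\omega_i$ are regular at $0$. Taylor's formula gives $d_{y'}f_i(y-y')=O(|y-y'|^2)$ and
\[
x=\mathrm{pr}\big(s(y')^{-1}d_{y'}s(y-y')\big)+O(|y-y'|^2).
\]
Both estimates follow.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
(i) Let $Q$ be a minimal parabolic subgroup. A cocharacter defining $Q$ contracts $\fq^\perp$ to $0$, and hence contracts $s(\fq^\perp)$ to $1$. Therefore $s(\fq^\perp)\subset Q$. This also shows that every element of $\cN$ has arbitrarily small conjugates.

Let $\xi$ be dominated by $(\pi,V)$, and take $r$ from Lemma \ref{lem:parab}. Choose $\rho>0$ with $cq^2\rho\le1$, and so small that on $\{y\in\cN\mid|y|\le\rho\}$ Lemma \ref{lem:quad} applies and $s(y)\in K_r$. Conjugation preserves domination by $\pi$, so it suffices to treat $|X|\le\rho$. Fix $n$. Let $\Omega\subset\{|y|\le\rho\}$ be any ball around $X$ with $s(\Omega\cap\cN)\subset s(X)K_n$. For large $\lambda$, define $m$ by
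\[
\rho|\lambda|\le q^{2m}<q^2\rho|\lambda|.
\]
Then $m\ge\max(n,r)$, and $\lambda\Omega$ is a disjoint union of admissible balls $S$ of radius $q^m$.

Take such an $S$ with $\pi(e_S)\neq0$. By Lemma \ref{lem:parab} it contains a point $\lambda y'$ with $y'\in\cN$. We claim that $s(y')$ acts trivially on $\pi(e_S)V$.

It suffices to consider non-zero vectors $\pi(e_S)w$ with $w$ fixed by some $K_r\cap Q$. Then $S$ contains a point $\lambda y$ with $y\in\fq^\perp$. The element $s(y)\in K_r\cap Q$ fixes $w$. By (K1), it acts on $K_m/K_{2m}\cong\cL_m/\cL_{2m}$ through the adjoint action. Since it fixes $y$, it commutes with $e_S$. Hence it fixes $\pi(e_S)w$. Write $s(y')^{-1}s(y)=\kappa(x)$. Since $|y-y'|\le q^m/|\lambda|$, Lemma \ref{lem:quad} gives
\[
|x|\le cq^m/|\lambda|\le q^{-m},\qquad|\langle\lambda y',x\rangle|\le cq^{2m}/|\lambda|\le1.
\]
So $\kappa(x)\in\ker\eta_S$, and the claim follows.

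By domination, $\xi(hs(y')e_S)=\xi(he_S)$ for all $h$. As $gK_ns(y')=gs(X)K_n$, the function $h\mapsto\xi(he_S)$ vanishes on $gK_n$ if and only if it vanishes on $gs(X)K_n$. This also holds, trivially, when $\pi(e_S)=0$. By \eqref{eq:mono} and summation over $S$, the same is true of $h\mapsto\xi(he_{\lambda\Omega})$. Lemma \ref{lem:WF} finishes the proof.

(ii) The maps $s(Y)=1+Ya(Y)$, with $a$ a polynomial, give $1+XF[X]\subset R_X$. Conversely, let $u\in R_X$. By Corollary \ref{cor:RX}, $u$ is unipotent, commutes with $X$, and preserves every $X$-stable full flag. It therefore preserves every $X$-stable subspace.

We conclude as in \cite{BF}. Write $F^n=\bigoplus F[X]v_i$, with the first summand of largest dimension. Then $uv_1=a(X)v_1$ and $u(v_1+v_i)=a_i(X)(v_1+v_i)$ for $i>1$, where $a,a_i$ are polynomials. Comparing components gives $a_i(X)=a(X)$ and $uv_i=a(X)v_i$. So $u=a(X)$, and $a(0)=1$. \qed

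\subsection{Proof of Corollaries \ref{cor:E} and \ref{cor:F}}\label{subsec:cor}
Let $s$ be a Springer isomorphism. If $(g,X)\in\WF(\xi)$, then by Theorem \ref{thm:C} the singular support of $\xi$ contains $gs(tX)$ for all $t\in F$. This is a polynomial curve through $g$. Its image in the adjoint group is non-constant, and hence unbounded. Corollary \ref{cor:E} follows.

Now let $\bG$ be adjoint, $X\in\cN_{\rm reg}$ and $u\in G_X$. The formula $s(hX)=huh^{-1}$ defines an equivariant $F$-morphism on the regular orbit. By normality it extends to $\bN$. By density $s(Y)\in\bG_Y$ for all $Y$, and $s(0)$ is central, hence trivial. Theorem \ref{thm:C} now shows that $\WF(\xi)\cap(G\times\cN_{\rm reg})$ is saturated. The converse follows from Theorem \ref{thm:A}(ii). \qed

\section{An uncertainty principle and proof of Theorem \ref{thm:D}}\label{sec:D}

We return to characteristic zero and to the notation of \S\ref{sec:B}. Let $\pi\neq0$ have finite length. Let $d$ be the largest dimension of an orbit in $\Sigma=\Sigma(\pi)$, and recall that $D=\dim G$.

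\subsection{Concentration of matrix coefficients}
The following bound is of the type proved in \cite{Oes}. We include a direct argument.

\begin{lem}\label{lem:count}
There is $C$ such that, for all $Y$ and all $n\ge r$, the set $\Sigma\cap(Y+\cL_n^\perp)$ meets at most $Cq^{(n-r)d}$ cosets of $\cL_r^\perp$.
\end{lem}
\begin{proof}
Put $k=n-r$. Affine coordinates identify the ball with $O^D$, and the cosets with residue classes modulo $\varpi^k$. Let $A$ be a set of representatives of $O/\varpi^kO$. For $a\in A$ put
\[
\ell_a(x)=\prod_{b\in A\setminus\{a\}}\frac{x-b}{a-b}.
\]
The absolute value of the denominator is independent of $a$. Hence $|\ell_a(x)|=1$ if $x\equiv a$, while $|\ell_a(x)|=|x-b|/|x-a|<1$ if $x\equiv b\ne a$.

For each class $(a_1,\dots,a_D)$ that meets $\Sigma$, take a point of $\Sigma$ in it and the polynomial $\prod_i\ell_{a_i}(x_i)$. The matrix of values of these polynomials at these points is invertible modulo $\varpi$. So the polynomials are linearly independent on the Zariski closure of $\Sigma$, which has dimension $d$. Their degrees are at most $Dq^k$. The Hilbert function of this variety, which is independent of the affine coordinates, bounds their number by $Cq^{kd}$.
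\end{proof}

Write $\varrho$ for the right regular representation.

\begin{lem}\label{lem:unc}
Let $r\ge r_0$. Let $f$ be a locally constant function on $K_r$ such that $\varrho(\phi)f=0$ for all $\phi\in\cH(K_r)$ with $\pi(\phi)=0$. Then, for all $h\in K_r$ and $n\ge r$,
\[
\int_{hK_n}|f|^2\le Cq^{-(n-r)(D-d)}\int_{K_r}|f|^2.
\]
\end{lem}
\begin{proof}
By a left translation we may assume that $h=1$. Choose $N\geq n$ such that $f$ is right $K_N$-invariant, and put $E=\cL_N^\perp\cap(\Sigma+\cL_r^\perp)$. This is a union of $\cL_r$-orbits, so $\varrho(e_E)$ is an orthogonal projector on $L^2(K_r)$. By \eqref{eq:trace}, the idempotent $e_{\cL_N^\perp}-e_E$ kills $\pi$. Hence $\varrho(e_E)f=f$. If $\Pi$ denotes multiplication by $1_{K_n}$, then
\[
\|\Pi f\|^2\le\|\Pi\varrho(e_E)\|^2\|f\|^2=\|\Pi\varrho(e_E)\Pi\|\,\|f\|^2.
\]
The operator $\Pi\varrho(e_E)\Pi$ is the action on $L^2(K_n)$ of the restricted measure $e_E|_{K_n}=\exp_*(1_{\cL_n}\nu_E)$. The Fourier transform of $1_{\cL_n}\nu_E$ is
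\[
a(Y)=\vol(E\cap(Y+\cL_n^\perp))/\vol(\cL_n^\perp).
\]
This function is constant on $\cL_n$-orbits $o$, so $e_E|_{K_n}=\sum_oa(o)e_o$. The $e_o$ act on $L^2(K_n)$ as mutually orthogonal projectors. The norm is thus at most $\max a$, and Lemma \ref{lem:count} gives $\max a\le Cq^{(n-r)(d-D)}$.
\end{proof}

\subsection{The bound for a fixed representation}

\begin{thm}\label{thm:dim}
Let $\xi$ be dominated by $\pi$, and let $(g,X)\in\WF(\xi)$. For every $r\ge r_0$, the set $\{u\in G_X\cap K_r\mid(gu,X)\in\WF(\xi)\}$ has positive $(D-d)$-dimensional Hausdorff measure. If $d>0$, then some generalized matrix coefficient of $\pi$ has as its singular support a submanifold of dimension $D-d$.
\end{thm}
\begin{proof}
Let $\Omega_j$, for $j\ge r$, be balls shrinking to $X$. By Lemma \ref{lem:WF} there are $g_j\to g$ and $\lambda_j$ with $|\lambda_j|\to\infty$ such that $\lambda_j\Omega_j$ is admissible, $e_j:=e_{\lambda_j\Omega_j}\in\cH(K_j)$, and $\xi(g_je_j)\ne0$. Define
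\[
f_j(h)=\xi(g_je_jhe_j)\qquad(h\in K_r).
\]
Then $f_j(1)\ne0$, and by domination $f_j$ satisfies the hypothesis of Lemma \ref{lem:unc}. Let $\vartheta$ be a weak limit of a subsequence of the probability measures $|f_j|^2dh/\|f_j\|^2$. It is a probability measure on $K_r$ with
\[
\vartheta(hK_n)\le Cq^{-(n-r)(D-d)}.
\]
The cosets $hK_n$ are the balls of diameter $q^{-n}$. Summing this inequality over any cover by balls shows that the support of $\vartheta$ has positive $(D-d)$-dimensional Hausdorff measure.

Let $u$ lie in this support. Along a subsequence there are $h_j\to u$ with $f_j(h_j)\ne0$. Then $e_jh_je_j\neq0$, so $h_j\Omega_j$ meets $\Omega_j$. Therefore $uX=X$. Also, $\xi(g_jk_jh_je_j)\ne0$ for some $k_j\in K_j$, and $g_jk_jh_j\to gu$. By \eqref{eq:mono} and Lemma \ref{lem:WF}, this forces $(gu,X)\in\WF(\xi)$. The first claim follows.

For the second claim, take $X\in\Sigma$ with an orbit of dimension $d$. By Lemma \ref{lem:poly} and Proposition \ref{prop:real}, some generalized matrix coefficient of $\pi$ has wavefront set $G_X\times F^\times X$. Its singular support is $G_X$.
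\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Every orbit in $\cN=G\fp^\perp$ has dimension at most $\dim G/P+\dim\fp^\perp=D-\dim M$. So $D-d\ge\dim M$ for every $\pi$. The first claim now follows from Lemma \ref{lem:dom} and Theorem \ref{thm:dim}.

By Richardson's theorem \cite{Ric}, the elements of a non-empty Zariski open subset of $\fp^\perp$ have orbits of dimension exactly $D-\dim M$. This subset has $F$-points. Since $\Sigma(\pi_0)=\cN$, the second claim follows from Theorem \ref{thm:dim} for $\pi_0$.
\end{proof}

\end{document}
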